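# A quantization rule for the density oscillation islands of trapped dipolar condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dipolar condensate in a pancake trap becomes biconcave only on isolated islands of its stability diagram, whose positions have so far been known from numerics and empirical fits. We derive the law behind them by matched asymptotic expansions. The edge of the cloud generates an exponentially small static wave, and the phase of this wave at the center decides whether the softening roton causes collapse or a central dip. The resulting quantization rule gives an infinite family of islands, periodic in the trap aspect ratio λ. For large j, the j-th island tends to the contact coupling −25.5(j+0.263)^{3/2} as λ grows. It approaches this value from below as λ^{−1/2}, and not exponentially. For a purely dipolar gas, an estimate with no adjustable parameter places islands at λ = 6.5, 10.3, 14.1 and 17.9. The published values are 7, 11, 15 and 19.

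## I. Introduction

Confinement along the polarization axis gives a dipolar condensate a roton minimum, which softens as the density grows [1,2]. Ronen, Bortolotti and Bohn [3] found that, close to the resulting instability, a purely dipolar condensate can be biconcave. This happened only near the aspect ratios λ ≈ 7, 11, 15 and 19. They expected the pattern to continue and left its origin open.

Lu *et al.* [4] included the contact coupling g and found three such regions, which they named density oscillation islands (DOIs). They fitted each position to $g=\alpha e^{-\beta\lambda}-\gamma$, noting that the fit does not explain the positions and that further islands might exist. Other numerical studies cover anisotropic traps [5,6] and double wells [7]. It is also known that an imposed perturbation produces ripples through the roton [8], and that rotons are confined to the trap center [9,10]. To our knowledge, no earlier work derives the recurrence of the islands or their positions.

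In this paper we derive both. Let $k(\rho)$ be the complex wave number at which the local Bogoliubov energy vanishes. We show that the islands are the parts of the roton threshold on which

$$
j+\tfrac18<\frac{\Theta}{2\pi}<j+\tfrac58,\qquad \Theta=\int_{\rm center}^{\rm edge}{\rm Re}\,k\;d\rho ,\tag{1}
$$

with j an integer.

The derivation is a matched asymptotic analysis of the three-dimensional Gross-Pitaevskii equation for large j. It is not a proof with rigorous error bounds. It uses regularity properties of a one-dimensional slab problem. We verify these for an interval of coupling ratios, which suffices for the infinite family of islands and for their large-λ law. For other ratios, including g = 0, they are assumptions.

Section II sets up the model and the slab problem. Section III computes the wave generated at the edge. Section IV derives Eq. (1), evaluates it and compares it with published data. Section V concludes.

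## II. Formulation

We use radial oscillator units and the contact and dipolar couplings g and D > 0 of Ref. [4]. A stationary state, real and of unit norm, obeys

$$
\tilde\mu\psi=\Big[-\tfrac12\nabla^2+\tfrac12(\rho^2+\lambda^2z^2)+V*\psi^2\Big]\psi,\qquad
\widetilde V=G-\frac{4\pi D\,k_\rho^2}{k_\rho^2+k_z^2},
$$

where $G=g+8\pi D/3$. We define

$$
\eta=\frac{G}{4\pi D}=\frac23+\frac{g}{4\pi D},\qquad \epsilon=\frac1\lambda,\qquad \kappa=\frac1{\sqrt{2\pi}} .
$$

We consider 0 < η < 1, where a stable state means a local minimum of the energy. With $\rho=\sqrt\lambda\,r$, $z\to z/\sqrt\lambda$ and $\Psi^2=G\psi^2/\lambda$, the equation becomes

$$
\mu\Psi=\Big[\tfrac12\hat k^2-\tfrac12\partial_z^2+\tfrac12(r^2+z^2)+W_{\hat k}[\Psi^2]\Big]\Psi,\qquad \int\Psi^2\,d^2r\,dz=G\lambda^{-3/2}.\tag{2}
$$

Here $\hat k=\epsilon|\nabla|$ acts in the plane, and

$$
W_k[f](z)=f(z)-\frac{k}{2\eta}\int e^{-k|z-z'|}f(z')\,dz' .\tag{3}
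$$

A uniform slab of column density n has $\Psi=\sqrt n\,\chi_n(z)$, where $\chi_n>0$ is normalized and

$$
H_n\chi_n=0,\qquad H_n=-\tfrac12\partial_z^2+\tfrac12z^2+n\chi_n^2-\mu_s(n).
$$

Its static response at wave number k is governed by

$$
T(k,n)=\tfrac12k^2+H_n+2n\,\chi_nW_k\chi_n .\tag{4}
$$

Let Λ(k,n) be the lowest eigenvalue of T, continued analytically in k. For real k > 0 the integral kernel in Eq. (4) is negative, so the lowest eigenfunction is positive by the Perron-Frobenius theorem. First-order perturbation theory in n gives

$$
\Lambda\simeq\tfrac12k^2+2\kappa n-\frac{nk}{\eta}\,e^{k^2/2}{\rm erfc}(k/\sqrt2).\tag{5}
$$

At low density Λ therefore has the zero

$$
k(n)=-2i\sqrt{\kappa n}+n/\eta+O(n^{3/2}).\tag{6}
$$

We call the slab *regular* if it has the following three properties.

**(R1)** T is positive for all k ≥ 0 when $0<n<n_c$. At $n_c$ it acquires a zero mode $\varphi_0>0$, of unit norm, at a single $k_0>0$, and

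$$
\Lambda\simeq\tfrac a2(k-k_0)^2-b(n-n_c),\qquad a,b>0 .\tag{7}
$$

**(R2)** For $0<n<n_c$ the zero (6) is simple, has Re k > 0, and is the least damped one. It joins $k_0$ at $n_c$. Its null vector ζ, continuous in n and normalized by $i\int\zeta\,(\partial_kT)\,\zeta\,dz=1$, is positive at both ends.

**(R3)** Define $n_0(r)$ by $\mu_s(n_0)=\mu_s(n_c)-r^2/2$, and let R be its zero. Consider the region bounded by [0,R], the negative imaginary axis and the anti-Stokes line ${\rm Im}\int_r^Rk\,dr=0$. There $n_0$, k and ζ have no singularities or turning points except 0 and R.

These properties hold on an interval $0<\eta<\eta_*$. To see this, put $k=4\kappa\eta\,p$ and $n=4\kappa\eta^2N$. The operator T then differs from the axial oscillator by O(η²), and Eq. (5) gives

$$
\Lambda=8\kappa^2\eta^2\big[(1+\tau N)p^2-2Np+N+O(\eta^2N)\big],\qquad \tau=8\eta/\pi .\tag{8}
$$

Larger real wave numbers do not matter, because $T\ge k^2/2-nk/\eta$. All other zeros have |Im k| ≫ η.

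As η → 0 we have $N_c=1$ and $N=1-x^2$ with x = r/R, so that

$$
p=1-x^2-ix\sqrt{1-x^2},\qquad i\partial_k\Lambda\propto x\sqrt{1-x^2}>0 .\tag{9}
$$

The anti-Stokes line is ${\rm Im}[x-x^3/3+\tfrac i3(1-x^2)^{3/2}]=0$, which runs from x = 1 to x ≈ −0.39i. Thus (R1)–(R3) hold in the limit. The region is bounded and the corrections in Eq. (8) are analytic, so the properties persist for small η.

In these variables the small parameter of Eq. (2) is ε/η². The expansions below therefore remain valid as η → 0, provided that λη² is large.

## III. Asymptotic method

We take ε → 0 for a regular slab, with the central density within O(ε) of $n_c$.

### A. Smooth profile

On slowly varying functions, $W_{\hat k}[f]=f-(\epsilon/2\eta)|\nabla|\int f\,dz+O(\epsilon^2)$. The first-order term does not depend on z, so it only shifts the local chemical potential. Equation (2) therefore has a smooth expansion $\Psi_s=\sqrt n\,\chi_n+O(\epsilon^2)$, with

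$$
\mu_s(n)+\frac{r^2}{2}-\frac{\epsilon}{2\eta}|\nabla|n=\mu .\tag{10}
$$

Each further order requires only the inverse of T(0,n), which is positive. The expansion thus passes through the roton threshold without any singularity, and it remains peaked at the center. The islands must come from terms beyond all orders in ε. We find these by matching in the complex plane, following Pokrovskii and Khalatnikov [11] and Kruskal and Segur [12].

### B. Static waves

A small correction $v=\Psi-\Psi_s$ obeys

$$
\big(\tfrac12\hat k^2+H_n\big)v+2\Psi_sW_{\hat k}[\Psi_sv]=O(\epsilon^2)\,v .\tag{11}
$$

Write $v=v_++v_+^*$, where $v_+$ contains the positive radial wave numbers. Below the real r axis $v_+$ grows, while the other part decays. For r ≫ ε, the operator $\hat k$ acts on $v_+$ as $-i\epsilon\, r^{-1/2}\partial_r r^{1/2}$, up to $O(\epsilon^2/r^2)$. For a slowly varying amplitude f,

$$
W_{-i\epsilon\partial_r}\big[fe^{i\int k/\epsilon}\big]=e^{i\int k/\epsilon}\Big[Wf-i\epsilon\big(W'\partial_rf+\tfrac12(\partial_rk)W''f\big)+O(\epsilon^2)\Big],
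$$

where primes denote $\partial_k$.

Insert $r^{1/2}v_+=[c(r)\zeta+O(\epsilon)]e^{i\int k/\epsilon}$ in Eq. (11). The leading order gives k = k(n(r)). At the next order, multiply by cζ and integrate over z. Since T is symmetric, the unknown correction drops out and

$$
\partial_r\Big[c^2\!\int\zeta\,(\partial_kT)\,\zeta\,dz\Big]=0 .
$$

Hence c is constant, and the wave that decays from the edge inward is

$$
v_+=c\,r^{-1/2}\,\zeta\,\exp\Big(-\frac i\epsilon\int_r^Rk\,dr\Big).\tag{12}
$$

In the exponent the upper limit is the zero of the profile (10), which differs from R by O(ε ln ε).

### C. The edge

Near the edge put

$$
r=R-\ell t,\qquad \ell^3=\frac{\epsilon^2}{2R},\qquad \Psi=\frac{\epsilon}{\ell\sqrt\kappa}\,U(t)\,\chi_0(z).
$$

The local terms of Eq. (2) are of order $\epsilon^{2/3}$, whereas the nonlocal term in Eq. (10) is O(ε ln ε). With relative error $O(\epsilon^{1/3}\ln\epsilon)$ we obtain

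$$
U''=-tU+2U^3 .
$$

As for a contact gas [13], U is the Hastings-McLeod solution of this Painlevé II equation [14]. For large t,

$$
U\sim\sqrt{t/2}\,\Big(1-\sum_{m\ge1}a_mt^{-3m}\Big),\qquad a_1=\tfrac18,\quad a_2=\tfrac{73}{128},\quad a_3=\tfrac{10657}{1024}.
$$

We need one known result [15,16]: U is the median Borel sum of this series, with an explicit Stokes constant. In our normalization, let $U_B$ be the Borel sum in 0 < arg t < 2π/3. Then, for 0 < arg t ≤ π/3,

$$
U-U_B\simeq-iC\,t^{-1/4}\exp\Big(-\tfrac{2\sqrt2}{3}t^{3/2}\Big),\qquad C=2^{-7/4}\pi^{-1/2}.\tag{13}
$$

The sign and size can be checked against the series. Equation (13) corresponds to

$$
a_m\simeq\frac{2\sqrt2\,C}{\pi}\,\Gamma\big(2m-\tfrac12\big)\Big(\frac{3}{2\sqrt2}\Big)^{2m-1/2},
$$

which gives 10.9 for $a_3=10.4$.

The function $U_B$ matches $\Psi_s$ below the real r axis. On the ray arg t = π/3 the term (13) oscillates without being exponentially small, so it can be matched unambiguously to Eq. (12). For $1\ll|t|\ll\epsilon^{-1/6}$, Eq. (6) gives $ik=(\epsilon/\ell)\sqrt{2t}$ and $\zeta=\chi_0/\sqrt{ik}$. The term n/η adds only a phase $O(\epsilon^{1/3}t^2)$. The exponents in Eqs. (12) and (13) then agree. Equating the prefactors, with $(\epsilon/\ell)^3=2R\epsilon$, gives

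$$
c=-iR\sqrt{\frac{\epsilon}{4\pi\kappa}} .\tag{14}
$$

By (R3), Eq. (12) continues from the anti-Stokes line to the real axis. Its coefficient could change only on the Stokes line ${\rm Re}\int_r^Rk\,dr=0$. Because Re k > 0, that line leaves the edge above the real axis and does not meet the segment (0,R). The wave is therefore present in the bulk of the cloud, with the amplitude (14).

### D. The center

Equation (12) fails for $r=O(\sqrt\epsilon)$, where k meets its complex conjugate. There $v=\varphi_0(z)f(r)$, and Eqs. (7) and (10) give

$$
\frac a2\Big[(\hat k-k_0)^2+\omega^2r^2-\omega\epsilon\Big]f+\Delta f=0,\tag{15}
$$

$$
\omega^2=\frac{b}{a\,\mu_s'(n_c)},\qquad \Delta\simeq\tfrac12a\omega\epsilon-b\,[n(0)-n_c].
$$

The lowest mode is the confined roton of Jona-Lasinio *et al.* [9],

$$
\phi=\varphi_0(z)\,J_0(k_0r/\epsilon)\,e^{-\xi^2/2},\qquad \xi=r\sqrt{\omega/\epsilon}.
$$

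From now on Δ denotes its eigenvalue, including all power corrections. The roton threshold is Δ = 0.

Let 0 < Δ ≪ ε. Near the axis, the regular solutions of Eq. (15) behave as $J_0$ and $rJ_1$. To leading order,

$$
f=A\,w_e(\xi)J_0(k_0r/\epsilon)-B\,w_o(\xi)J_1(k_0r/\epsilon),
$$

with real A and B. Here $w_e$ and $w_o$ are the real even and odd solutions of

$$
w''=\Big(\xi^2-1+\frac{2\Delta}{a\omega\epsilon}\Big)w,\qquad w_e(0)=1 .
$$

To first order in Δ, the Wronskian of $w_e$ with $e^{-\xi^2/2}$ tends to $\sqrt\pi\,\Delta/(a\omega\epsilon)$. The growing part of $w_e$ is therefore

$$
w_e\simeq\frac{\sqrt\pi\,\Delta}{2a\omega\epsilon}\,\frac{e^{\xi^2/2}}{\xi}.\tag{16}
$$

The large-argument form of the Bessel functions gives

$$
v_+=\varphi_0\sqrt{\frac{\epsilon}{2\pi k_0r}}\;e^{ik_0r/\epsilon-i\pi/4}\,(Aw_e+iBw_o).\tag{17}
$$

We compare this with Eq. (12) for $\epsilon^{1/2}\ll r\ll\epsilon^{1/3}$. Define, at threshold,

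$$
\Theta=\frac1\epsilon\int_0^R{\rm Re}\,k\,dr,\qquad S=\frac1\epsilon\int_0^R|{\rm Im}\,k|\,dr .\tag{18}
$$

In the small disk ξ < 1 the two zeros near $k_0$ are real, and Re k means their average. Outside it, $|{\rm Im}\,k|=\sqrt{\omega\epsilon(\xi^2-1)}$. For large ξ we have $\zeta=\varphi_0/\sqrt{a\omega r}$ and

$$
\int_1^\xi\sqrt{\xi^2-1}\,d\xi\simeq\tfrac12\xi^2-\tfrac12\ln2\xi-\tfrac14 .
$$

Equations (12) and (14) then become

$$
v_+=-iR\,\varphi_0\sqrt{\frac{\epsilon}{8\pi\kappa a\omega r}}\Big(\frac\omega\epsilon\Big)^{1/4}e^{-S-1/4}\,\frac{e^{\xi^2/2}}{\xi}\,e^{ik_0r/\epsilon-i\Theta}.\tag{19}
$$

We equate Eqs. (17) and (19), solve for $Aw_e+iBw_o$, and take the real part. Using Eq. (16), we find A = h/Δ with

$$
h=R\sqrt{\frac{a k_0}{\pi\kappa}}\,(\omega\epsilon)^{3/4}\,e^{-S-1/4}\Big[\cos\Big(\Theta+\frac\pi4\Big)+o(1)\Big].\tag{20}
$$

The largest neglected term comes from the edge layer and is of order $\epsilon^{1/3}\ln\epsilon$. Even in a perfectly harmonic trap, the roton is thus subject to a force h. This force is exponentially small, and its sign oscillates.

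## IV. Islands in a harmonic trap

### A. Stability diagram

As Δ → 0 the amplitude h/Δ grows and the nonlinearity matters. Insert $\Psi=\Psi_s+A\phi$ in Eq. (2) and project on φ. The quadratic terms give

$$
3A^2\,\frac{\int\phi^2\,W_{\hat k}[\Psi_s\phi]}{\int\phi^2}.
$$

Write $\chi=\chi_{n_c}$ and $\varphi_0=\chi y$, with y > 0. The zero-mode equation gives

$$
W_{k_0}[\sqrt{n_c}\,\chi\varphi_0]=-\frac{(k_0^2/2+H_{n_c})\varphi_0}{2\sqrt{n_c}\,\chi}.
$$

Integration by parts gives $\int\chi y^2H_{n_c}(\chi y)\,dz=\int\chi^2y\,y'^2\,dz$. The radial integrals are

$$
\int_0^\infty J_0^3(s)\,s\,ds=\frac{2}{\pi\sqrt3},\qquad 
\int_0^\infty J_0^2(k_0r/\epsilon)\,e^{-\xi^2}r\,dr\simeq\frac{\epsilon}{2\pi k_0}\sqrt{\frac{\pi\epsilon}{\omega}} .
$$

The constant term of the projected equation is fixed by the linear result A = h/Δ. We obtain

$$
\Delta A-\nu A^2=h,\qquad 
\nu=\frac{2}{k_0}\sqrt{\frac{3\omega\epsilon}{\pi n_c}}\int\chi^2y\Big(\tfrac12k_0^2y^2+y'^2\Big)dz>0 .\tag{21}
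$$

The other radial rotons have gaps of order ε and couplings of order $\sqrt\epsilon$. They add O(A³) to Eq. (21), which is negligible for $|A|\ll\sqrt\epsilon$. The ripple changes the norm negligibly, so adding atoms at fixed η lowers Δ through zero.

The branch that continues the ordinary condensate is

$$
A=\frac{\Delta-\sqrt{\Delta^2-4\nu h}}{2\nu},\tag{22}
$$

and its radial stiffness is $\Delta-2\nu A=\sqrt{\Delta^2-4\nu h}$. There are two cases.

*For h > 0*, the amplitude A is positive and the cloud remains peaked at the center. The branch ends in a fold at $\Delta=2\sqrt{\nu h}$, where the radial roton goes soft. Equation (21) has no solution in the gap $|\Delta|<2\sqrt{\nu h}$, so the solutions beyond the gap cannot be reached continuously along this path.

*For h < 0*, there is no fold. The branch passes smoothly through the threshold and approaches A = Δ/ν < 0. The curvature at the origin is

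$$
\partial_r^2\Psi=\partial_r^2\Psi_s-\frac{k_0^2\,\varphi_0(0)}{2\epsilon^2}\,A .
$$

It turns positive when −A reaches a value of order ε², that is, at $-\Delta=O(\epsilon^{5/2})$. The cloud is then biconcave, and Eq. (21) is still valid.

This biconcave state is stable at its onset. Since $r^2=-\epsilon^2\nabla_k^2$ in Eq. (15), a roton with angular momentum m lies above the radial one by $a\omega^2\epsilon^2m^2/(2k_0^2)$ [9]. For m ≠ 0 this exceeds both |Δ| and the shift O(ν|A|) caused by the ripple. Phase perturbations cannot lower the energy, because Ψ is positive.

We define a DOI as a part of the threshold on which the ordinary condensate, followed continuously, becomes biconcave before it becomes unstable. The DOIs are then the intervals where h < 0. By Eq. (20) this is the condition cos(Θ+π/4) < 0, which is Eq. (1), with errors in the end points that vanish as j → ∞.

Equation (22) also accounts for three numerical observations. Stability is enhanced inside an island, and the energy varies smoothly on entering it [4]. Between the islands, collapse proceeds through a radial roton [3].

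### B. Positions of the islands

At Δ = 0, Eqs. (10) and (15) give

$$
\mu_s(n)=\mu_s(n_c)-\frac{r^2}{2}+\epsilon\mu_1(r),\qquad
\mu_1=\frac1{2\omega}+\frac{|\nabla|n_0(r)-|\nabla|n_0(0)}{2\eta}.\tag{23}
$$

Put $P(r)={\rm Re}\,k(n_0(r))$. Expanding Eq. (18), we find $\Theta=\lambda I_0+I_1+o(1)$, where

$$
I_0(\eta)=\int_0^RP\,dr,\qquad I_1(\eta)=-\int_0^R\frac{P'(r)}{r}\,\mu_1(r)\,dr .\tag{24}
$$

At fixed g/D, the islands therefore form an infinite periodic sequence with centers

$$
\lambda_j=\frac{2\pi(j+\frac38)-I_1}{I_0}+o(1).\tag{25}
$$

Each island fills half a period.

At leading order, the normalization in Eq. (2) gives

$$
g=\Big(1-\frac{2}{3\eta}\Big)\lambda^{3/2}\int n_0\,d^2r .
$$

Eliminating η with $\lambda/j=2\pi/I_0(\eta)$ shows that all islands follow a single curve,

$$
g_j(\lambda)\simeq j^{3/2}\,\mathcal G(\lambda/j).\tag{26}
$$

*Large aspect ratio, λ ≫ j ≫ 1.* This is the small-η regime, in which regularity was verified. To leading order,

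$$
k_0=4\kappa\eta,\qquad R=\frac{2\eta}{\sqrt\pi},\qquad n_c=\eta k_0,\qquad \omega=\sqrt2,\qquad P=k_0(1-x^2).
$$

Equation (23) requires

$$
Q(x)\equiv|\nabla_x|(1-x^2)_+=2\int_0^\infty J_2(s)J_0(sx)\,ds=\frac4\pi\big[2\mathbf E(x)-\mathbf K(x)\big],
$$

where **E** and **K** are complete elliptic integrals of modulus x < 1. This function has Q(0) = 2, $\int_0^1Q\,dx=4/\pi$ and disk average 8/(3π). Thus $\mu_1=(Q-\tfrac32)/\sqrt2$. With $X=\lambda k_0R=4\sqrt2\,\lambda\eta^2/\pi$, Eq. (24) and the normalization give

$$
\Theta=\frac23X+\frac8\pi-3,\qquad
D=\frac12\Big(\frac{X}{2\sqrt2}\Big)^{3/2}\Big[1+\Big(\frac{32}{3\pi}-6\Big)\frac1X\Big].\tag{27}
$$

Now set Θ = 2π(j+3/8) and use $g=-\frac{8\pi}3D(1-\frac32\eta)$. As λ → ∞ we obtain $g_j\to-\gamma_j$, where

$$
\gamma_j=\frac{4\pi}{3}\Big[\frac{3\pi}{2\sqrt2}\Big(j+\frac38+\frac1{6\pi}-\frac{44}{27\pi^2}+o(1)\Big)\Big]^{3/2}\simeq25.5\,(j+0.263)^{3/2}.\tag{28}
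$$

Here o(1) refers to large j. The two ends of the island follow from j → j ± 1/4.

The approach to this limit comes from the term τ in Eq. (8). To first order in τ,

$$
N_c=1+\tau,\qquad R\propto\eta\,(1+\tau/2),\qquad {\rm Re}\,p=(1-x^2)(1+\tau x^2).
$$

It follows that $I_0\propto\eta^2(1+\frac7{10}\tau)$ and $D\propto\lambda^{3/2}\eta^3(1+2\tau)$. At fixed $\lambda I_0=2\pi j$, the coupling D is therefore multiplied by $1+\frac{19}{20}\tau$. Since $\eta^2\simeq3\pi^2j/(4\sqrt2\,\lambda)$,

$$
g_j(\lambda)\simeq-\gamma_j\Big[1+\Big(\frac{38}{5\pi}-\frac32\Big)\eta\Big]\simeq-\gamma_j\Big[1+2.10\sqrt{j/\lambda}\,\Big].\tag{29}
$$

The approach is algebraic, and it is from below. At large λ an island of high order moves toward larger g, opposite to the direction given by an exponential fit.

*Dense clouds, j ≫ λ ≫ 1.* Here η → 1, and we assume regularity. The slab has a Thomas-Fermi profile of half-width Z, with Z² = R² − r², and $W_k\simeq-(1-\eta)-\partial_z^2/k^2$. With s = z/Z and f = Ψv, the equation Tv = 0 becomes

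$$
-f''+\frac{k^4}{2(1-s^2)}f=(1-\eta)Z^2k^2f,\qquad f(\pm1)=0 .
$$

Thus k depends only on (1−η)Z², and at threshold $I_0\propto R$. Since $g\simeq G/3=4\pi\lambda^{3/2}R^5/45$, we obtain

$$
g_j\propto j^5\lambda^{-7/2}.\tag{30}
$$

To estimate the coefficient, project on f = 1 − s², in the spirit of Ref. [1]. This gives $k^4-\frac85(1-\eta)Z^2k^2+4=0$, so that $P=\sqrt{2-x^2}$ at threshold. The coefficient is then $\frac{4\pi}{45}[8\pi/(\pi+2)]^5\approx8\times10^2$.

### C. Comparison with published results

For g = 0, that is η = 2/3, we estimate Eq. (24) with a single Gaussian axial mode $\chi^2\propto e^{-z^2/\sigma^2}$. This additional approximation is uncontrolled and is used only for the comparison.

Minimizing the slab energy gives $M\equiv\kappa n\sigma=\sigma^4-1$ and $\mu_s=(5\sigma^2-3\sigma^{-2})/4$. With $q=k\sigma/\sqrt2$, the condition Λ = 0 reads

$$
q^2=M\big[3\sqrt\pi\,q\,e^{q^2}{\rm erfc}\,q-2\big].
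$$

The following roots were evaluated by hand and can be checked by substitution.

| M | q | r | P |
|---|---|---|---|
| 3.446 | 1.145 | 0 | 1.11 |
| 1.60 | 0.80 − 0.46i | 1.21 | 0.89 |
| 0.62 | 0.50 − 0.49i | 1.60 | 0.63 |
| 0.13 | 0.20 − 0.36i | 1.82 | 0.27 |
| 0 | 0 | 1.89 | 0 |

The root runs from the roton to the edge, as (R2) requires. We find $n_c=5.95$ and ω = 0.45. The tabulated values of P lie within 0.04 of $k_0\sqrt{1-x^2}$. Using this form, and a parabola for $n_0$, in Eq. (24) gives $I_0\approx1.65$ and $I_1\approx-2.1$. Equation (25) becomes

$$
\lambda_j\approx3.8\,(j+0.7)=6.5,\ 10.3,\ 14.1,\ 17.9,\ \dots\tag{31}
$$

These values are 6–7% below those of Ref. [3]. That work also reports two separate stable ranges of D for 6.36 < λ < 6.5, at the start of the first island. Equation (21) predicts such a structure where a gap closes at a zero of h, although our estimate puts this point at λ ≈ 5.5.

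The fitted curves of Ref. [4] cross g = 0 at λ = 7.9, 12.4 and 17.3, about 20% above Eq. (31). They also allow a test of the scaling law (26), with j replaced by J = j + 0.7 from Eq. (31):

| λ/J | g from the three fits | g/J^{3/2} |
|---|---|---|
| 3 | 118, 225, 407 | 53, 51, 57 |
| 4 | 24, 45, 101 | 11, 10, 14 |

The three fits thus lie close to a single curve. Their constants γ = 25, 53 and 126 are smaller than the values 36, 87 and 150 from Eq. (28). Close agreement is not expected here, because those data have j ≤ 3 and λ ≤ 20, where η is not small.

## V. Conclusion

We have traced the density oscillation islands of a pancake condensate to the edge of the cloud. The edge generates an exponentially small static wave, which pushes the confined roton toward either a peak or a dip. A peak leads to a fold and radial collapse, whereas a dip develops smoothly into a stable biconcave state. The sign is set by the phase integral in Eq. (1).

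This rule gives an infinite periodic family of islands, a common scaling law for their positions, and the closed forms (28) and (29) in place of the empirical exponential fit. It remains to verify the slab conditions for all 0 < η < 1 and to supply rigorous error bounds. Dumbbell states in cigar traps need a separate analysis, because the resonant quadratic term in Eq. (21) has no counterpart in one dimension.
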